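# Gyroid minimal surfaces of prescribed high genus

Claude

*Autonomous unpublished manuscript*

**Abstract**

We prove that embedded triply periodic minimal surfaces with exactly the symmetry of Schoen's gyroid exist in every sufficiently large genus $g\equiv5$ or $13 \pmod{24}$ per unit cell. Their number grows faster than any power of $g$. Each consists of three sheets close to the gyroid, joined by small Costa–Hoffman–Meeks surfaces whose positions nearly maximize a Coulomb energy. If only non-positive Gaussian curvature is required, the large genera that occur are exactly those with $g\equiv5\pmod 8$. Genus 21 never occurs.

---

Lipid bilayers and surfactant films often form periodic surfaces that split space into two interwoven labyrinths. A common cubic arrangement, found by Luzzati and Spegt$^{1}$, has space group Ia$\bar3$d. It is modelled by Schoen's gyroid$^{2}$, a minimal surface of genus 5 per cubic cell, which Große-Brauckmann and Wohlgemuth$^{3}$ proved to be embedded. Góźdź and Hołyst$^{4}$ minimized a Landau–Ginzburg functional numerically and obtained six more Ia$\bar3$d surfaces of non-positive Gaussian curvature, of genus 21, 53, 69, 109, 141 and 157. They judged all but the first to be probably minimal. The gyroid has neither straight lines nor mirror planes, so the classical reflection constructions do not apply. To our knowledge, no second minimal surface with its symmetry has been proved to exist.

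By a *gyroid surface* we mean a connected, smooth, embedded periodic surface whose full symmetry group is Ia$\bar3$d and whose two sides are exchanged precisely by the improper symmetries. Thus each side has symmetry I$4_132$ and volume fraction $1/2$. The genus is $g=1-\chi/2$, where $\chi$ is the Euler characteristic per cubic cell. We take the cell edge to be 1.

**Theorem 1.** *Fix $m$. For every sufficiently large $g\equiv5$ or $13\pmod{24}$ there are more than $g^m$ pairwise non-congruent minimal gyroid surfaces of genus $g$. Each has less than three times the area of Schoen's gyroid.*

**Theorem 2.** *Every gyroid surface has $g\equiv5\pmod8$ and $g\ne21$. Conversely, every $g\equiv5\pmod 8$ with $g\ge1253$ is the genus of a gyroid surface of non-positive Gaussian curvature.*

Earlier existence theorems do not give both the genus and the symmetry. Traizet$^{5}$ obtained every genus $g\ge3$, $g\neq4$, in every flat torus, without cubic symmetry. Li and Wang$^{6}$ obtained infinitely many minimal surfaces invariant under a given finite group, without controlling the genus or excluding further symmetries. For Ia$\bar3$d, reduced copies of the gyroid already form such a family. The prescribed genus theorem of Chu, Li and Wang$^{7}$ requires positive Ricci curvature.

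Our method starts from the linearized doubling of Kapouleas and McGrath$^{8}$. The energy (5) below, and the equidistribution of its extremal configurations, are adapted from Chu and Stern$^{9}$, who double index one surfaces in generic metrics. A doubling cannot have its sides exchanged, so we use three sheets. Known stackings$^{10}$ join sheets by catenoids in highly symmetric positions. Here catenoids on opposite sides of the middle sheet would attract each other. We use Costa–Hoffman–Meeks surfaces instead, which repel. Their nondegeneracy was used for gluing by Hauswirth and Pacard$^{11}$. A variational Lyapunov–Schmidt reduction$^{12}$ removes the need for a generic metric.

We begin with the topology. We work in $\mathbb R^3/\mathbb Z^3$, where Ia$\bar3$d acts as a group $G$ of order 96. Let $\varepsilon(h)=\pm1$ be the determinant of $h\in G$. The nontrivial site symmetries$^{13}$ are $\bar3$ (one orbit of 16 points), $\bar4$ (one orbit of 24 points), $32$, $222$, $3$ and $2$.

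The group $G$ preserves the orientation of any gyroid surface, so points of the surface have cyclic stabilizers. The $\bar3$ and $\bar4$ points lie on the surface, since they are fixed by elements that exchange the sides. Let the quotient surface have genus $g'$, and let it have $a$ further cone points of order 3 and $b$ of order 2. The Riemann–Hurwitz formula gives
$$g=96g'+32a+24b-19. \tag{1}$$
Hence $g\equiv5\pmod 8$. Since $96g'+32a+24b=40$ has no solution, $g\neq21$. This proves the first half of Theorem 2.

For Schoen's gyroid $\Sigma$, Eq. (1) forces $g'=a=0$ and $b=1$. So $\Sigma$ has three *special* orbits, with stabilizers of order 6, 4 and 2. All its other orbits are *free*.

We shall also need the following fact. *An Ia$\bar3$d-invariant surface sufficiently close to $\Sigma$ in Hausdorff distance has no further symmetries.* Indeed, by compactness each of its periods is close to the body-centred period lattice $\mathbb L$ of $\Sigma$. A subgroup of $\mathbb R^3/\mathbb L$ contained in a small neighbourhood of zero is trivial, so its period lattice is $\mathbb L$. Any symmetry therefore has a cubic linear part. It differs from an element of Ia$\bar3$d by a period, and so belongs to Ia$\bar3$d.

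Let $\nu$ be the unit normal of $\Sigma$ and $V=|A|^2$ the squared norm of its second fundamental form, so that $\int V=32\pi$. Put
$$L=\Delta+V,\qquad Q(u)=\int_\Sigma|\nabla u|^2-Vu^2 .$$
We call a function, a measure or a vector of weights *even* if it is $G$-invariant, and *odd* if each $h\in G$ multiplies it by $\varepsilon(h)$. The next lemma is close to the stability theorem of Ross$^{14}$.

**Lemma 1.** *There is $c>0$ such that $Q(u)\ge c\int|\nabla u|^2$ for all odd $u$, and for all even $u$ with $\int Vu=0$. In particular, $L$ is invertible on even functions and on odd functions.*

*Proof.* The Gauss map has degree 4. It is equivariant for the homomorphism sending $h$ to $\varepsilon(h)$ times its linear part. This homomorphism maps $G$ onto the octahedral rotation group $O$, with kernel of order 4. Hence the Gauss map identifies $\Sigma/G$ with $S^2/O$, and $Q$ becomes a multiple of $\int|\nabla u|^2-2u^2$ in the round metric.

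Even functions are $O$-invariant functions on $S^2$. No spherical harmonic of degree one is $O$-invariant, so the first nonzero eigenvalue is at least 6.

The quotient $S^2/O$ is the double of a right spherical triangle. The orbits of order 6 and 4 correspond to the ends of the hypotenuse. Odd functions change sign around these two points and not around the third vertex. They are therefore functions on the two triangles, glued along the legs, with opposite values on the two copies of the hypotenuse.

Split such a function into parts symmetric and antisymmetric under exchange of the triangles. The first part vanishes on the hypotenuse and the second on the legs. Reflection in $S^2$ turns them into functions vanishing on the boundary of a rhombus of four triangles and of a kite of two triangles. Both domains lie in an open hemisphere, so their first Dirichlet eigenvalues exceed 2.

Finally, $Lu=0$ implies $\int Vu=0$ and $Q(u)=0$. Then $u$ is constant, hence zero. ∎

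Let $\Gamma(p,q)$ be the symmetric, $G$-invariant kernel of $2\pi L^{-1}$ on the orthogonal complement of $\ker L$. Then $L\Gamma\mu=2\pi\mu$ for even or odd measures $\mu$. As usual, $\Gamma(p,q)-\log\operatorname{dist}(p,q)$ is Lipschitz, its $j$-th derivatives near the diagonal are $O(\operatorname{dist}^{1-j})$, and its restriction $\Gamma_0$ to the diagonal is smooth.

The probability measure $\mu_0=V\,dA/32\pi$ has constant potential $\Gamma\mu_0=\gamma=1/16$. For an even positive measure $\mu$ of mass $|\mu|$ we therefore have
$$\iint\Gamma\,d\mu\,d\mu=\gamma|\mu|^2-\frac1{2\pi}Q\big(\Gamma(\mu-|\mu|\mu_0)\big)\le\gamma|\mu|^2 . \tag{2}$$
Both sides of the identity may equal $-\infty$. By Lemma 1, the inequality is strict unless $\mu=|\mu|\mu_0$.

Our building blocks are the Costa–Hoffman–Meeks surfaces$^{15}$ $C_k$, $k\ge1$. The surface $C_k$ is complete, embedded and minimal, with genus $k$ and three ends. After scaling, the ends are graphs
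$$y_3=s(\log|y|+c_k)+O(|y|^{-1}),\qquad y\in\mathbb R^2,\quad s=1,0,-1. \tag{3}$$
It is invariant under rotation by $\pi/(k+1)$ about the vertical axis followed by $y_3\mapsto-y_3$.

By theorems of Nayatani$^{16}$ ($k\le37$) and Morabito$^{17}$ (all larger $k$), the bounded Jacobi fields of $C_k$ form a space of dimension four. One of them is the vertical component $n_3$ of the normal. The horizontal translations and the rotation about the vertical axis give a three-dimensional space $\mathcal J$ of fields that vanish at the ends.

Fix a cutoff function $\psi\ge0$, $\psi\not\equiv0$, invariant under the symmetries of $C_k$. We call its compact support the *core*. Put $\mathcal L_C=\rho^2(\Delta+|A|^2)$, where $\rho$ is a weight comparable to $1+|y|$. On the ends we record normal displacements with the upward sign.

**Lemma 2.** *(i) For $a\in\mathbb R^3$ with $\sum a_s=0$ and $\beta\in\mathbb R$, there is a Jacobi field orthogonal to $\psi\mathcal J$ that equals*
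$$a_s\log|y|+(Ba)_s+\beta+O(|y|^{-1})$$
*on the end $s$. The linear map $B$ has eigenvectors $(1,0,-1)$ and $(1,-2,1)$, with eigenvalues $c_k-1$ and some $\kappa_k$.*

*(ii) Let $f$ be Hölder continuous, with $|f|\le1$ and support in $|y|\le R$, $R$ large. There are $z\in\psi\mathcal J$ and $w\perp\psi\mathcal J$ such that $\mathcal L_Cw=f+z$ and*
$$w=a_s\log|y|+b_s+O(R/|y|)\qquad(|y|\ge2R).$$
*The quantities $z$, $a$, $b$, $w/\log(2+|y|)$ and the implied constant are bounded by a constant times a power of $\log R$.*

*Proof.* Compactify $C_k$ conformally by adding three points. The Jacobi operator becomes a smooth Schrödinger operator with kernel $\mathcal J\oplus\mathbb Rn_3$. Logarithmic terms correspond to point sources at the added points, where $\mathcal J$ vanishes and $n_3=\pm1$. Such sources are orthogonal to the kernel exactly when $\sum a_s=0$. This gives the fields in (i), and adding a multiple of $n_3$ adjusts $\beta$.

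By (3), dilation gives the field with $a=(1,0,-1)$ and constant terms $(c_k-1)a$. For $a=(1,-2,1)$, antisymmetrizing under the rotary reflection makes the constant terms on the two outer ends equal. This gives the second eigenvector.

In (ii) the source is a measure of mass $O(\log R)$, supported at distance at least $c/R$ from the added points. Choose $z$ to make it orthogonal to $\mathcal J$, and add one point source to make it orthogonal to $n_3$. The estimates follow by integrating against the Green function, which has a logarithmic singularity.

In both parts we achieve orthogonality to $\psi\mathcal J$ by adding an element of $\mathcal J$. ∎

Next we choose the positions and sizes of the blocks. Fix $k_0\ge2$. A *configuration* is a $G$-invariant set $P\subset\Sigma$ of $N$ distinct points. It consists of free orbits, each labelled by an integer $k\le k_0$, and possibly some of the special orbits of order 6, 4, 2, labelled by $k=2,1,1$ respectively. We fix the labels and let the free orbits move.

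All estimates below refer to $N\to\infty$ with $k_0$ fixed, and are uniform in the labels. Let $d$ be the least distance between points of $P$, and let $r=\operatorname{dist}(\cdot,P)$. Define the matrix
$$W_{pq}=\Gamma(p,q)\quad(p\neq q),\qquad W_{pp}=\Gamma_0(p)-c_{k(p)}, \tag{4}$$
and the energy
$$\Phi(P,x)=x\cdot Wx+\sum_px_p^2\log x_p. \tag{5}$$
Let $\Lambda(P)$ be the maximum of $\Phi/N$ over even $x\ge0$ with $|x|^2=N$. Put
$$\Lambda_*=\sup_P\Lambda(P),\qquad t=e^{-\Lambda_*},\qquad \mathcal U=\{P:\Lambda(P)>\Lambda_*-2/N\}.$$

**Lemma 3.** *Uniformly on $\mathcal U$ we have $\Lambda=(\gamma+o(1))N$ and $d\ge e^{-o(N)}$. The maximizer $x$ is unique and smooth in $P$, and $x_p=1+o(1)$. The sizes $\tau=e^{-\Lambda}x$ satisfy*
$$(W\tau)_p+\tau_p\log\tau_p=0. \tag{6}$$
*The matrix $\mathbf A=W+\operatorname{diag}(1+\log\tau_p)$ has an inverse of norm at most 1 on even vectors, and $\mathbf A\le-(\gamma-o(1))N$ on odd vectors. The even function $\varphi=\sum\tau_q\Gamma(\cdot,q)$ satisfies $\varphi\ge t$ wherever $r\ge t^{2/3}$.*

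*Proof.* Take any sequence of configurations in $\mathcal U$ with $N\to\infty$, and any maximizers $x$.

(a) *Equidistribution.* Place the free orbits independently with law $\mu_0$, take all weights equal to 1, and average $\Phi$. This gives $\Lambda_*\ge\gamma N-O(1)$.

The measures $\mu_N=N^{-1}\sum x_p\delta_p$ have mass at most 1. Let $\mu$ be a weak limit. Replace $\Gamma$ by the continuous kernel $\max(\Gamma,-j)$ and then let $j\to\infty$. The diagonal and logarithmic terms of $\Phi$ are $O(N\log N)$, so
$$\limsup\Lambda/N\le\iint\Gamma\,d\mu\,d\mu .$$
By (2), $\mu=\mu_0$ and $\Lambda=(\gamma+o(1))N$. Since $x_q\le\sqrt N$, the same truncation gives
$$\sum_{q\notin E}x_q\Gamma(\cdot,q)\le(\gamma+o(1))N, \tag{7}$$
uniformly on $\Sigma$ and over sets $E$ of at most 96 points.

(b) *Upper bound on the weights.* Wherever $x_p>0$, the Lagrange equation is
$$(Wx)_p=x_p(\Lambda-\log x_p). \tag{8}$$
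Together with (7), it gives $x_p\le1+o(1)$.

(c) *Free points.* Freeze the value of $\Lambda$ and consider $\Phi-\Lambda|x|^2$, which vanishes at $(P,x)$. For any other pair $(P',x')$, scaling gives
$$\Phi(P',x')\le|x'|^2\big(\Lambda+2/N+\log(|x'|/\sqrt N)\big).$$
Hence $\Phi-\Lambda|x'|^2\le O(1)$ whenever $|x'|^2=N+O(1)$.

Let $E$ be the free orbit of a point $p$. By (8), the terms of $\Phi-\Lambda|x|^2$ that involve $E$ add up to
$$\sum_{p'\in E,\ q\notin E}x_{p'}\Gamma(p',q)x_q\le96\,x_p(\gamma+o(1))N .$$
This also holds if $x_p=0$. Remove $E$ and insert an orbit of weight 1 at a point with law $\mu_0$. Its mean contribution is
$$2\cdot96\,\gamma\sum_{q\notin E}x_q-96\Lambda+O(1)=96(\gamma+o(1))N .$$
The total gain is at most $O(1)$, so $x_p\ge1-o(1)$.

By (8), $(Wx)_p=(\gamma+o(1))N$ for free $p$. Comparing with (7) for $E=\{p,q\}$, we find $\Gamma(p,q)\ge-o(N)$ for any two distinct free points. If $h\neq1$ fixes a special point, the distance from $p$ to that point is at least $\frac12\operatorname{dist}(p,hp)$. Thus $d\ge e^{-o(N)}$.

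(d) *Special points and positivity.* Put $\sigma=d/N$ and $U=N^{-1}\sum_{q\text{ free}}x_q\Gamma(\cdot,q)$. Let $m_N\to1$ be the mass of the measure generating $U$. By (c), $U\ge\gamma-o(1)$ on the circles of radius $\sigma$ about the free points.

By (a), $U\to\gamma$ in $L^2$. Hence the mean-zero solution of $\Delta u=V(\gamma m_N-U)$ tends to zero uniformly. Away from the free points, $\Delta(U-u)=-\gamma m_NV\le0$. The minimum principle gives $U\ge\gamma-o(1)$ everywhere outside these circles.

In particular, $(Wx)_p\ge(\gamma-o(1))N$ at special points. This excludes $x_p=0$ at a maximum, and (8) then gives $x_p=1+o(1)$. So (8) holds at every point, and it is equivalent to (6).

By (6), near each $p\in P$,
$$\varphi=\tau_p\big(\log(r/\tau_p)+c_{k(p)}\big)+O(Ntr/d),\qquad r\le\sigma. \tag{9}$$
This gives $\varphi\ge t$ for $t^{2/3}\le r\le\sigma$. For $r\ge\sigma$ the bound on $U$ gives $\varphi\ge(\gamma-o(1))Nt$.

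(e) *Linearization.* Let $v$ be an odd vector, or an even vector with $\sum v_p=0$. Spread each charge $v_p$ uniformly over the circle of radius $\sigma$ about $p$. By Lemma 1, the resulting measure has non-positive $\Gamma$-energy. Spreading changes each off-diagonal entry by $O(1/N)$ and gives diagonal entries $\log\sigma+O(1)$. Hence $v\cdot Wv\le o(N)|v|^2$, and
$$v\cdot\mathbf Av\le-(\gamma-o(1))N|v|^2 .$$
Since $\mathbf Ax=x$, the one remaining even eigenvalue equals 1.

The difference of two maximizers is annihilated by $\mathbf A$ plus a diagonal matrix of norm $o(1)$, so it vanishes. As $\mathbf A$ is the Jacobian of (6), the implicit function theorem gives smoothness. ∎

From now on, $\lesssim$ denotes an inequality up to a factor $t^{-o(1)}$. Such a factor absorbs all powers of $N$, $1/d$ and $\log(1/t)$. We write $\tilde O(u)$ for a quantity of size $\lesssim u$. Lemma 3 gives $\tau_p=(1+o(1))t$, and differentiating (6) gives $|\partial\tau/\partial P|\lesssim t$.

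We can now assemble an approximate solution. For one point $p$ in each orbit, choose a rotation angle in the tangent plane. It determines a chart
$$F_p(y,y_3)=\exp_py+y_3\,\nu(\exp_py),$$
where $\exp$ is the exponential map of $\Sigma$. In this chart the ambient metric is Euclidean up to $O(|y|^2+|y_3|)$, with bounded derivatives.

Insert $F_p(\tau_pC_{k(p)})$ at $p$ and copy it by $G$. This is consistent at the special points. Their stabilizers are generated by rotary reflections through $\pi/3$ and $\pi/2$ and by the rotation through $\pi$. These are symmetries of $C_2$, $C_1$ and $C_1$, whatever the chosen angle. We write $\xi$ for $P\in\mathcal U$ together with the angles.

Put $r_0=t^{2/3}$. The surface $X_\xi$ consists of the blocks for $r\le r_0$, and of the three normal graphs $s\varphi$ over $\Sigma$ for $r\ge2r_0$. In between we interpolate with a cutoff function. By (3) and (9), the functions being interpolated differ by $\tilde O(t^2/r+tr)=\tilde O(t^{4/3})$, and the same holds for their derivatives scaled by $r$.

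By Lemma 3, $X_\xi$ is embedded and has a tubular neighbourhood of width comparable to $t$. It is connected and $G$-invariant, and its unit normal $n$ transforms by $\varepsilon$.

Choose an invariant weight $\rho$ comparable to $t+r$, such that the metric of $X_\xi$ divided by $\rho^2$ has uniformly bounded geometry. Take $\rho$ equal on the three sheets for $r\ge t^{3/4}$. On each core, arrange that $\rho^{-2}dA$ is exactly the area element $dA_C$ of the unscaled block. Then $\int\rho^{-2}dA\lesssim1$. Let $\|\cdot\|_j$ be the $C^{j,1/2}$ norm in the rescaled metric, and let $H$ be the sum of the principal curvatures. We claim that
$$\|\rho^2H\|_0\lesssim t^{4/3},\qquad |X_\xi|=3|\Sigma|-\pi Ne^{-2\Lambda(P)}+\tilde O(t^{7/3}). \tag{10}$$

The blocks are minimal in the Euclidean metric of the chart, so on them $H=O(1)$ and $\rho^2H=O(r_0^2)$. On the graphs $L\varphi=0$, and the nonlinear terms give $|\rho^2H|\lesssim t^2/\rho$. The interpolation adds $\tilde O(t^{4/3})$. This proves the first estimate.

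For the second, put $u_p=\tau_p(\log(r_0/\tau_p)+c_{k(p)})$. Twice the Euclidean area of a minimal surface equals the flux of the position vector through its boundary. By (3), the block in $r\le r_0$ therefore has area
$$3\pi r_0^2+2\pi\tau_pu_p-\pi\tau_p^2+\tilde O(t^{7/3}).$$
Passing to the true metric changes this by $\tilde O(tr_0^2)=\tilde O(t^{7/3})$.

Over $r\ge r_0$, each of the graphs $\pm\varphi$ exceeds the area of its base by
$$\tfrac12\int\big(|\nabla\varphi|^2-V\varphi^2\big)+\tilde O(t^{8/3})=-\pi\sum\tau_pu_p+\tilde O(t^{8/3}),$$
by Green's formula and (9). The interpolation changes the area by $\tilde O(t\cdot t^{4/3})$. The terms containing $u_p$ cancel, and $\sum\tau_p^2=Ne^{-2\Lambda}$. This proves (10).

Normal graphs of odd functions over $X_\xi$ are $G$-invariant. Let $Z$ be the space of odd functions that are supported in the cores and belong to $\psi\mathcal J$ on each block. Orthogonality to $Z$ is taken with respect to $dA_C$. Let $\mathcal L=\rho^2(\Delta+|A|^2)$ on $X_\xi$.

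**Lemma 4.** *For every odd $f$ there is a unique pair, an odd $w\perp Z$ and $z\in Z$, with $\mathcal Lw=f+z$. It satisfies $\|w\|_2+\|z\|_0\lesssim\|f\|_0$.*

*Proof.* Normalize $\|f\|_0=1$, and put $R_1=t^{3/4}$, $R=t^{1/2}$, $R_2=t^{1/4}$. For $r\le R_2$ the operator $\mathcal L$ differs from $\mathcal L_C$ by $\tilde O(t^{1/4})$. For $r\ge R_1$ the sheets have slope $\lesssim t/r$, so $\mathcal L$ differs from $\rho^2L$ by $\tilde O(t^{1/4})$. In the overlap, all three operators are equally close to $\rho^2$ times the flat Laplacian.

Split $f=f^{\rm in}+f^{\rm out}$, with supports in $r\le2R$ and $r\ge R$. Solve for $f^{\rm in}$ on each block by Lemma 2(ii), and average over $G$. This gives $z$, and a solution of the form
$$a^0_{p,s}\log(r/\tau_p)+b^0_{p,s}+\tilde O(R/r)\qquad (r\ge4R).$$

Solve $\rho^2Lv_s=f_s^{\rm out}$ on the three sheets. This is possible by Lemma 1, since the data for $v_1-v_{-1}$ are even and those for $v_1+v_{-1}$ and $v_0$ are odd. Near $p$ we have $v_s=v_s(p)+\tilde O(r/R)$. All these solutions and coefficients are $\lesssim1$.

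To the inner solution at $p$, add the field of Lemma 2(i) with parameters $(a_p,\beta_p)$. To $v_s$, add $\sum_q(a^0_{q,s}+a_{q,s})\Gamma(\cdot,q)$. The logarithmic terms then agree. The constant terms agree if
$$\big((W+\operatorname{diag}(c_{k(p)}+\log\tau_p))\,a_{\cdot,s}\big)_p-(Ba_p)_s-\beta_p=e_{p,s}, \tag{11}$$
where $e$ is known, equivariant and $\lesssim1$. Decompose (11) in the index $s$:

- Along $(1,0,-1)$ the data are even and the matrix is exactly $\mathbf A$.
- Along $(1,-2,1)$ the data are odd and the matrix is $\mathbf A$ plus a bounded diagonal matrix.
- Along $(1,1,1)$ the equation determines $\beta_p$.

By Lemma 3, there is a solution of size $\lesssim1$.

The corrected solutions $w^{\rm in}$ and $w^{\rm out}$ now have a common leading part $\ell=\alpha\log r+\alpha'$ on each neck. For $R_1\le r\le R_2$ put
$$w=\ell+\chi_2\,(w^{\rm in}-\ell)+\chi_1\,(w^{\rm out}-\ell).$$
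Here the cutoff $\chi_1$ rises from 0 to 1 on $[R_1,2R_1]$, and $\chi_2$ falls from 1 to 0 on $[R_2/2,R_2]$. Use $w^{\rm in}$ for $r\le R_1$ and $w^{\rm out}$ for $r\ge R_2$.

The function $\ell$ is harmonic for the flat Laplacian, and the cutoff errors are $\lesssim R_1/R+R/R_2$. With interior Schauder estimates we obtain
$$\|w\|_2\lesssim1,\qquad\|\mathcal Lw-f-z\|_0\lesssim t^{1/4}.$$
A Neumann series gives an exact solution. The map $(w,z)\mapsto\mathcal Lw-z$ is Fredholm of index zero, so it is also injective. ∎

We now prove Theorem 1. Let $H_w$, $n_w$ and $dA_w$ belong to the normal graph of $w$ over $X_\xi$, and put
$$\mathcal E(w)=\rho^2H_w\,\langle n,n_w\rangle\,\frac{dA_w}{dA}=\rho^2H+\mathcal Lw+\mathcal N(w).$$
The first variation of area in the direction $v$ is $-\int\mathcal E(w)\,v\,\rho^{-2}dA$. The linear part of $\mathcal N$ is $-\rho^2H^2w$. Rescaling by $\rho$ shows that, for $\|w\|_2,\|w'\|_2\le t^{5/4}$,
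$$\|\mathcal N(w)-\mathcal N(w')\|_0\lesssim\big(t^{2/3}+t^{-1}\|w\|_2+t^{-1}\|w'\|_2\big)\|w-w'\|_2 .$$

By (10), Lemma 4 and the contraction principle, this ball contains a unique odd $w_\xi\perp Z$ with
$$\mathcal E(w_\xi)=z_\xi\in Z,\qquad\|w_\xi\|_2\lesssim t^{4/3}. \tag{12}$$
It depends smoothly on $\xi$ by the implicit function theorem. Its graph $M_\xi$ is embedded, because $t^{4/3}\ll t$. Integrating the first variation from $0$ to $w_\xi$ changes the area by $\tilde O(t^{8/3})$. Hence
$$|M_\xi|=3|\Sigma|-\pi Ne^{-2\Lambda(P)}+\tilde O(t^{7/3}). \tag{13}$$

The set of $\xi$ with $\Lambda\ge\Lambda_*-1/N$ is compact, by the lower bound on $d$ and because the angles range over a torus. Where $\Lambda=\Lambda_*-1/N$, the main term of (13) is below its maximum by at least $2\pi t^2$. This exceeds the error. Therefore $|M_\xi|$ has an interior maximum.

We claim that $z_\xi=0$ at this maximum. Identify the nearby surfaces $X_\xi$ equivariantly, using the coordinates of $C_k$ on the cores. Then $Z$ and the constraint $w\perp Z$ do not depend on $\xi$. The mean curvature of $M_\xi$ vanishes outside the cores. So for any variation of $\xi$,
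$$0=\frac{d}{d\xi}|M_\xi|=-\int z\,\dot w\,dA_C-\int z\,\frac{\langle\dot X+w\dot n,\,n_w\rangle}{\langle n,n_w\rangle}\,dA_C . \tag{14}$$
The first integral vanishes because $\dot w\perp Z$.

Suppose that $z\ne0$, and write $z=\|z\|_0\,\psi J_p$ on the block at $p$. The field $J_p\in\mathcal J$ comes from a horizontal translation $e_p$ and a rotation at rate $\omega_p$. Move $p$ with velocity $\tau_pe_p$, and turn its frame at rate $\omega_p$ relative to parallel transport. This variation is admissible: $z$ is odd, and at a special point invariance under the stabilizer forces $e_p=0$.

The resulting changes of $\tau$ and of the chart contribute $\tilde O(t^2)$ to the normal velocity. Also $w\dot n=\tilde O(t^{4/3})$ and $n_w-n=\tilde O(t^{1/3})$. The quotient in (14) is therefore $\tau_pJ_p+\tilde O(t^{4/3})$, and (14) becomes
$$\sum_p\tau_p\int\psi J_p^2\,dA_C=\tilde O(t^{4/3}).$$
By our normalization, the left side is at least a constant times $t$. This is a contradiction. Hence $z=0$, and $M=M_\xi$ is minimal.

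The lift of $M$ to $\mathbb R^3$ is connected, because it is built on three connected sheets. Its sides are exchanged exactly when $\varepsilon=-1$. It converges to $\Sigma$ in Hausdorff distance, so it has no further symmetries. Thus $M$ is a gyroid surface, and $|M|<3|\Sigma|$ by (13).

Each block replaces three discs by a surface of Euler characteristic $-1-2k$. Since $\chi(\Sigma)=-8$,
$$g=13+\sum_{p\in P}\big(k(p)+2\big)=g_s+96\sum_{k=1}^{k_0}(k+2)\,n_k . \tag{15}$$
Here $n_k$ counts the free orbits with label $k$, and $g_s$ is given in Table 1. The eight values of $g_s$ represent all classes modulo 96 that are congruent to 5 or 13 modulo 24.

The coefficients 3 and 4 are coprime. So for every large $g$ in these classes, (15) has at least a constant times $g^{k_0-1}$ solutions $(n_k)$. Each has $N\ge(g-13)/(k_0+2)$, so the construction applies.

Magnified by $1/\tau_p$ about $p$, the surface converges smoothly to $C_{k(p)}$. At distances much larger than $t$ from $P$, its principal curvatures are $o(1/t)$. The numbers $n_k$ can therefore be read off from $M$, and different solutions give non-congruent surfaces. Taking $k_0\ge m+2$ proves Theorem 1. ∎

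It remains to prove the second half of Theorem 2, which is elementary. Let $\Sigma_j$, $|j|\le I$, be the parallel surfaces of $\Sigma$ at signed distances $j\eta$, with $\eta$ small. They have Gaussian curvature $K\le0$. Choose $n\ge I$ free orbits of points where $K<0$. Assign to a representative $p$ of each orbit a gap $(j,j+1)$ with $0\le j<I$, using every gap.

In Cartesian coordinates at $p$, the gyroid is the graph of $q(y)+O(|y|^3)$, where $q$ is a nondegenerate harmonic quadratic form. Put $R=\eta^{2/5}$, and choose $\tau=o(\eta)$ with $2\tau\log(2R/\tau)=\eta$. Fix a large constant $D$. On $2D\tau\le|y|\le R$, replace the two sheets by the graphs of
$$q(y)+(j+\tfrac12)\eta\pm\tau\log(2|y|/\tau).$$
These functions are harmonic, so their graphs have $K\le0$.

On $R\le|y|\le2R$, interpolate to the original sheets. The Hessians differ from that of $q$ by $O(R+\tau/R^2)=o(1)$, so $K<0$ there. The heights change by $O(R^3+\tau)=o(\eta)$, so no other sheet is met.

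On $D\tau\le|y|\le2D\tau$, interpolate to the catenoid of waist $\tau$ centred at height $(j+\frac12)\eta$, and use that catenoid further in. The Hessians differ from those of $\pm\tau\log|y|$ by the relative amount $O(D^{-2}+D^2\tau)$, so again $K<0$.

Copy these necks by $G$. For small $\eta$ the result is a gyroid surface with $K\le0$ and
$$g=5+8I+96n .$$
Every $g\equiv5\pmod8$ with $g\ge1253$ has this form with $1\le I\le12\le n$. ∎

We note what these results leave open. The threshold in Theorem 1 is not explicit, and we do not prove that the five numerical candidates of Ref. 4 are minimal. Nor do we claim that our surfaces are local minima of the Landau–Ginzburg functional. Minimal examples with $g\equiv21\pmod{24}$ are also missing. By (1) they require $a\equiv2\pmod3$, whereas our three sheets give $a=0$ or $1$.

Two consequences bear on the numerical work. The genus 21 structure of Ref. 4, the one its authors did not consider minimal, cannot be a connected surface with the symmetry and side exchange of the gyroid. Also, the ratio $\delta=|\chi|^{1/3}/|M|$ tabulated there is unbounded among minimal gyroid surfaces, since ours have bounded area.

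In summary, the symmetry of the gyroid allows only genera $g\equiv5\pmod8$. All large genera of this form are realized with non-positive Gaussian curvature. Two thirds of them are realized by exactly minimal surfaces, in numbers that exceed any power of the genus.

**References**

1. V. Luzzati and P. A. Spegt, Nature **215**, 701 (1967).
2. A. H. Schoen, NASA Technical Note D-5541 (1970).
3. K. Große-Brauckmann and M. Wohlgemuth, Calc. Var. **4**, 499 (1996).
4. W. Góźdź and R. Hołyst, Phys. Rev. Lett. **76**, 2726 (1996).
5. M. Traizet, J. Differential Geom. **79**, 243 (2008).
6. X. Li and T. Wang, arXiv:2604.13422 (2026).
7. A. C.-P. Chu, Y. Li and Z. Wang, arXiv:2507.23239 (2025).
8. N. Kapouleas, J. Differential Geom. **106**, 393 (2017); N. Kapouleas and P. McGrath, Camb. J. Math. **11**, 299 (2023).
9. A. C.-P. Chu and D. Stern, arXiv:2509.18630 (2025).
10. D. Wiygul, J. Differential Geom. **114**, 467 (2020).
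11. L. Hauswirth and F. Pacard, Invent. Math. **169**, 569 (2007).
12. A. Ambrosetti and A. Malchiodi, *Perturbation Methods and Semilinear Elliptic Problems on $\mathbb R^n$*, Birkhäuser (2006).
13. *International Tables for Crystallography*, Vol. A, space group No. 230.
14. M. Ross, Differential Geom. Appl. **2**, 179 (1992).
15. C. J. Costa, Bol. Soc. Brasil. Mat. **15**, 47 (1984); D. Hoffman and W. H. Meeks, Ann. of Math. **131**, 1 (1990).
16. S. Nayatani, in *The Problem of Plateau*, World Scientific (1992); Comment. Math. Helv. **68**, 511 (1993).
17. F. Morabito, Indiana Univ. Math. J. **58**, 677 (2009).

**Table Caption**

Table 1. The eight series of minimal gyroid surfaces. The first row lists the occupied special orbits by the order of their stabilizers. The orbits of order 6, 4 and 2 have 16, 24 and 48 points. They carry $C_2$, $C_1$ and $C_1$, and add 64, 72 and 144 to the genus.

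| Occupied orbits | none | 4 | 2 | 4, 2 | 6 | 6, 4 | 6, 2 | 6, 4, 2 |
|---|---|---|---|---|---|---|---|---|
| $g_s$ | 13 | 85 | 157 | 229 | 77 | 149 | 221 | 293 |
| $g \bmod 96$ | 13 | 85 | 61 | 37 | 77 | 53 | 29 | 5 |
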